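\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ds}[1]{\langle #1\rangle}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Smooth symmetric orthonormal wavelets]
{On the existence of smooth symmetric orthonormal wavelets with compact support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that real, symmetric, compactly supported orthonormal wavelet bases
of $L^2(\R^d)$ with integer dilation $M$ exist in every class $C^r$, with
supports of diameter $O(r)$, except in the case $d=1$, $M=2$ excluded by
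Daubechies. This covers all dilations $M\geq3$ on the line and the dyadic
dilation in the plane. We also determine the pairs $(d,M)$ for which the
scaling function can in addition be even and interpolating.
\end{abstract}
\maketitle

For integers $d\geq1$ and $M\geq2$, let $q=M^d$ and
$\Lambda=\frac{2\pi}{M}\{0,\dots,M-1\}^d$. Consider trigonometric polynomials
(masks) $m_0,\dots,m_{q-1}$ on $\T^d=\R^d/2\pi\Z^d$ such that
\begin{equation}\label{qmf}
 m_0(0)=1,\qquad
 \sum_{\nu\in\Lambda}m_l(\xi+\nu)\,\overline{m_{l'}(\xi+\nu)}=\delta_{ll'},
 \qquad 0\leq l,l'<q.
\end{equation}
With $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, set
\begin{equation}\label{prod}
 \hat\phi(\xi)=\prod_{j=1}^\infty m_0(M^{-j}\xi),\qquad
 \hat\psi_l(M\xi)=m_l(\xi)\hat\phi(\xi),\qquad 1\leq l<q.
\end{equation}
The following facts are standard (see \cite[Chapters 5, 6, 10]{D} and
\cite[Chapter 5]{W}). If the masks have degree at most $n$ in each variable,
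then $\phi$ and the $\psi_l$ are $L^2$ functions supported in $[-n,n]^d$. If
moreover the translates $\phi(\cdot-k)$, $k\in\Z^d$, are orthonormal, then
$$
 q^{j/2}\psi_l(M^jx-k),\qquad j\in\Z,\quad k\in\Z^d,\quad 1\leq l<q,
$$
is an orthonormal basis of $L^2(\R^d)$. In this case we call
$(\phi,\psi_1,\dots,\psi_{q-1})$ a \emph{wavelet system}. The system is
\emph{symmetric} if each of its $q$ members is real valued and is a translate
of an even or an odd function. It is \emph{cardinal} if $\phi$ is continuous and
$$
 \phi(-x)=\phi(x),\qquad \phi(k)=\delta_{k0},\quad k\in\Z^d.
$$

Daubechies \cite[Theorem 8.1.4]{D} proved that for $d=1$ and $M=2$ the only
symmetric wavelet system is, up to translations and signs, the discontinuous
system of Haar. We show that the obstruction is confined to this one case.

\begin{theorem}\label{thm1}
Let $(d,M)\neq(1,2)$. There is a constant $C=C(d,M)$ such that for every
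integer $r\geq1$ there exists a symmetric wavelet system whose members are of
class $C^r$ and are supported in $[-Cr,Cr]^d$.
\end{theorem}

\begin{theorem}\label{thm2}
If $M\geq3$ and $(d,M)\neq(1,3)$, the systems in Theorem \ref{thm1} can be
chosen to be cardinal. If $M=2$ or $(d,M)=(1,3)$, no symmetric wavelet system
is cardinal.
\end{theorem}

Thus, from dilation $4$ on, a smooth compactly supported scaling function on
the line can be orthonormal, even and interpolating, as $\sin\pi x/\pi x$ is.

Daubechies' theorem raised the question of whether a larger dilation, or a
higher dimension, allows real symmetric systems of arbitrary smoothness. On
the line, Chui and Lian \cite{CL} found symmetric systems with $M=3$, and
further examples are due to Han \cite{H1} and to Belogay and Wang \cite{BW}.
Petukhov \cite{P} showed how to pass from a symmetric $\phi$ to symmetric
wavelets. The difficulty lies in $\phi$, because spectral factorization of
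$|m_0|^2$ does not in general give a mask that is both real and symmetric.
The smoother examples were found by solving the quadratic equations
\eqref{qmf} case by case, and the smoothest one known to us is the $C^2$
function with $M=4$ in \cite{H3}. For $d=M=2$, symmetric examples of low order
were given by Kova\v{c}evi\'c and Vetterli \cite{KV} and by Stanhill and Zeevi
\cite{SZ}. Orthonormal interpolating scaling functions with $M\geq3$ were
constructed in \cite{BDS,JS}, and \cite{JS} includes symmetric examples with
$M=4$. Infinite families are available if one gives up real values
\cite{L1,H2} or gives up symmetry \cite{D,SS}. As far as we know, real
symmetric systems of unbounded smoothness were not known to exist for any
fixed pair $(d,M)$.

Two of our estimates resemble those of Costin, Deift and Gioev \cite{CDG}, who showed
that a determinant $\det(I-K)$ from random matrix theory stays positive for all
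values of a degree parameter. They combine unimodality with a bound on a
trigonometric primitive that is uniform in the degree, and then dominate $K$
entry by entry by a matrix of rank one. Here a uniform bound of the first kind
(Lemma \ref{lem5}) supplies the polynomials from which the masks are built.
A rank one majorant, for a matrix which controls the product \eqref{prod},
then gives smoothness, orthonormality and interpolation together.

Between these two steps lies one that has no counterpart in \cite{CDG}. We
describe symmetric masks by loops of real orthogonal matrices. The loop for the
ideal low-pass filter is a product of plane rotations through angles such as
$\theta/M$. These cannot be approximated by polynomial loops in $SO(2)$, but
they can be in $SO(3)$, by way of unit quaternions. This explains the
condition $q\geq3$ in Theorem \ref{thm1}.

Several of the devices involved have been used elsewhere. Polynomial loops are
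dense in the loop group of a compact semisimple group \cite{PS}, and Lawton
\cite{L2} used loop groups to approximate orthogonal masks while preserving
prescribed zeros. Completing a bounded polynomial to an $SU(2)$ loop by
factorization is basic in quantum signal processing \cite{LYC}. The estimation
of \eqref{prod} along orbits of $\xi\mapsto M\xi$ goes back to Cohen and Conze
\cite{CC}.

\begin{remark}
For $d=1$ the support of a $C^r$ scaling function has diameter greater than
$r$ \cite{DL}, so the order $O(r)$ cannot be improved. Our constant $C$ is
large, and we do not determine the shortest masks. For $d\geq2$ the symmetry
is reflection in a point, which is the linear phase condition. We make no claim
about reflections in the coordinate hyperplanes.
\end{remark}

\centerline{-----------------------}

The comparison principle we need is the rank one case of the argument in
\cite[Lemma 2]{CDG}.

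\begin{lemma}\label{lem3}
Let $K$ and $K'$ be square matrices with $0\leq K_{ij}\leq K'_{ij}$, and let
$K'$ have rank one. Then, with $\lambda=\tr K'$,
$$
 (K^k)_{ij}\leq\lambda^{k-1}K'_{ij},\qquad k\geq1.
$$
\end{lemma}

\begin{proof}
The entries of $K^k$ are at most those of $(K')^k$, and $(K')^2=\lambda K'$.
\end{proof}

Write $\ds{\xi}$ for the distance from $\xi$ to $2\pi\Z^d$ in the norm
$|\cdot|_\infty$, and use the same notation for a single coordinate. Fix
$\delta=\frac12M^{-2d}$ and put
\begin{equation}\label{Y}
\begin{aligned}
 Y_1&=\{x\in\T:\ \ds{Mx-\pi}\leq2\delta,\ \ \ds{x-\pi}>\delta/M\},\\
 Y&=\{\xi\in\T^d:\ \xi_j\in Y_1\text{ for some }j\}.
\end{aligned}
\end{equation}
On the exceptional set $Y$ we will know nothing about $m_0$ beyond the bound
$|m_0|\leq1$, which follows from \eqref{qmf}. The construction of the masks is
summarized in the next lemma.

\begin{lemma}\label{lem4}
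Assume one of the following:
$$
 \text{\rm(a) } M \text{ is odd};\qquad
 \text{\rm(b) } M=2,\ d\geq2;\qquad
 \text{\rm(c) } M\geq4 \text{ is even},\ d=1.
$$
For every $\epsilon>0$ there is a constant $C=C(d,M,\epsilon)$ such that, for
every integer $L\geq1$, \eqref{qmf} has a solution of degree at most $CL$ with
the following properties.

(i) For some $c_l\in\R^d$, the function $e^{ic_l\cdot\xi}m_l(\xi)$ is either
real and even or imaginary and odd. For $l=0$ it is real and even.

(ii) If $\ds\xi>\pi/M$ and $\xi\notin Y$, then
$|m_0(\xi)|\leq(\epsilon\ds{M\xi})^L$.

(iii) If $M\geq3$ and $(d,M)\neq(1,3)$, then $c_0=0$ and
$\sum_{\nu\in\Lambda}m_0(\xi+\nu)=1$.
\end{lemma}

We postpone the proof of Lemma \ref{lem4} to the end of the paper. Its analytic
input is the following estimate for the Lagrange interpolation filter. The
bound $|\ell|\leq1$ is classical in the theory of difference schemes (see
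Strang \cite{S}), and we include a proof which gives the error bound as well.
We say that $\sum\ell_ke^{ik\theta}$ has \emph{real coefficients} if all
$\ell_k$ are real.

\begin{lemma}\label{lem5}
Let $\tau\in\R$, and let $n>2|\tau|$ and $N\geq1$ be integers. There is a
trigonometric polynomial $\ell$ with real coefficients, of degree at most
$nN$, such that
$$
 |\ell(\theta)|\leq1,\qquad
 |\ell(\theta)-e^{i\tau\theta}|\leq n\sin^{2N}(\theta/2),\qquad|\theta|\leq\pi.
$$
\end{lemma}

\begin{proof}
The case $\tau=0$ is trivial. By taking conjugates and $n$th powers we may
assume that $0<\tau<\frac12$ and $n=1$. Put $\mu=\frac12-\tau$,
$\omega=e^{-2\pi i\tau}$ and $\kappa(t)=\sin^{2N-1}(t/2)$. The trigonometric
polynomial $e^{it/2}\kappa(t)$ has degree $N$ and imaginary coefficients. Hence
$$
 y'-i\tau y=-e^{it/2}\kappa(t)
$$
has a solution $y$ which is a trigonometric polynomial of degree $N$ with real
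coefficients. We have $e^{i\mu t}=A(t)-\omega B(t)$, where
$$
 A(t)=\frac{\sin\mu(2\pi-t)}{\sin2\pi\mu},\qquad
 B(t)=\frac{\sin\mu t}{\sin2\pi\mu}
$$
are nonnegative on $[0,2\pi]$. Therefore
$$
 y(\theta)e^{-i\tau\theta}
 =y(0)-\int_0^\theta A\kappa\,dt+\omega\int_0^\theta B\kappa\,dt.
$$
Take $\theta=2\pi$. Since $y(2\pi)=y(0)$ is real and $\omega$ is not, both
integrals over $[0,2\pi]$ equal $y(0)$. Thus $y(0)>0$, and $\ell=y/y(0)$
satisfies
\begin{equation}\label{WAB}
 \ell(\theta)e^{-i\tau\theta}=1-W_A(\theta)+\omega W_B(\theta),
\end{equation}
where the normalized primitives $W_A$, $W_B$ of $A\kappa$, $B\kappa$ increase
from $0$ to $1$ on $[0,2\pi]$. Now
$$
 A-B=\frac{\sin\mu(\pi-t)}{\sin\pi\mu},\qquad
 A+B=\frac{\cos\mu(\pi-t)}{\cos\pi\mu}.
$$
The first identity shows that $W_A-W_B$ is unimodal, with its maximum at $\pi$.
It vanishes at both endpoints, so $W_B\leq W_A$, and \eqref{WAB} gives
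$|\ell|\leq1-W_A+W_B\leq1$.

By symmetry about $\pi$, $W_A(\pi)+W_B(\pi)=1$. Let $0\leq\theta\leq\pi$ and
$s=\sin^2(\theta/2)$. The substitution $\sigma=\sin^2(t/2)$ gives
$\kappa\,dt=\sigma^{N-1}(1-\sigma)^{-1/2}d\sigma$. By the second identity there
is then an increasing function $g$ on $[0,1)$ such that
$$
 W_A(\theta)+W_B(\theta)=\int_0^s\sigma^{N-1}g(\sigma)\,d\sigma
 \leq s^N\int_0^1\sigma^{N-1}g(\sigma)\,d\sigma=s^N.
$$
With \eqref{WAB} this proves the error bound for $\theta\geq0$. Negative
$\theta$ are handled by conjugation.
\end{proof}

We now deduce Theorems \ref{thm1} and \ref{thm2} from Lemma \ref{lem4}. Tensor
products of one-dimensional systems inherit all the properties in question. It
is therefore enough to prove the existence statements in cases (a), (b), (c).
Apply Lemma \ref{lem4} with
\begin{equation}\label{par}
 L=r+2d+2,\qquad \epsilon=\frac1{\pi M(2M)^{2d+1}}.
\end{equation}

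First we check that orbits cannot stay in $Y$ for long:
\begin{equation}\label{run}
 \text{there is no $\xi$ for which }\ \xi,M\xi,\dots,M^{2d}\xi\ \text{ all lie in }Y.
\end{equation}
It suffices to show that for $x\in\T$ at most two of the points
$x,Mx,\dots,M^{2d}x$ lie in $Y_1$. Let $M^ix$ be the first one that does. Then
$M^{i+1}x=\pi+y$ with $|y|\leq2\delta$. For $i<k\leq2d$ we have
$$
 M^kx=M^{k-i-1}\pi+y_k,\qquad y_k=M^{k-i-1}y,\qquad M|y_k|\leq1.
$$
If $M$ is even, then $\ds{M^{k+1}x}\leq1$, and so $M^kx\notin Y_1$. If $M$ is
odd, then $M^kx\in Y_1$ exactly when $\delta<M|y_k|\leq2\delta$. As $M\geq3$,
this holds for at most one $k$. This proves \eqref{run}.

By \eqref{run}, $\T^d$ is the disjoint union of
$X_{2d+1}=\{\xi:\ds\xi\leq\pi/M\}$ and the sets
$$
 X_i=\{\xi:\ \ds\xi>\pi/M,\ \ M^k\xi\in Y\text{ for }0\leq k<i,\ \ M^i\xi\notin Y\},
 \qquad0\leq i\leq2d.
$$
For $0\leq i,j\leq2d+1$, let $K_{ij}\geq0$ be the least constant such that
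\begin{equation}\label{Kdef}
 \ds\xi^L\,|m_0(\xi)|\leq K_{ij}\,\ds{M\xi}^L
 \qquad\text{whenever }\xi\in X_i,\ M\xi\in X_j.
\end{equation}
On $X_{2d+1}$ we have $\ds{M\xi}=M\ds\xi$, so $K_{2d+1,j}\leq M^{-L}$. If
$\xi\in X_i$ with $1\leq i\leq2d$, then $\xi\in Y$ and hence
$\ds{M\xi}\geq\pi-2\delta>\pi/2$. It follows that $M\xi\in X_{i-1}$. Thus
$K_{i,i-1}\leq2^L$, and the other entries of row $i$ vanish. Finally, Lemma
\ref{lem4}(ii) gives $K_{0j}\leq(\pi\epsilon)^L$.

Some of these bounds are exponentially large in $L$. Nevertheless, by
\eqref{par}, they all fit under one matrix of rank one,
$$
 K_{ij}\leq K'_{ij}\equiv M^{-L}(2M)^{L(i-j)},\qquad0\leq i,j\leq2d+1,
$$
whose only nonzero eigenvalue is small:
\begin{equation}\label{lam}
 \lambda=\tr K'=(2d+2)M^{-L}\leq M^{d+1-L}=M^{-(r+d+1)}.
\end{equation}

Let $\xi\in\R^d$ satisfy $\pi M^{k-1}<|\xi|_\infty\leq\pi M^k$ with $k\geq1$.
Then $\ds{M^{-k}\xi}>\pi/M$. Applying \eqref{Kdef} in turn at
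$M^{-k}\xi,\dots,M^{-1}\xi$, we obtain
$$
 (\pi/M)^L\prod_{j=1}^k|m_0(M^{-j}\xi)|\leq\pi^L\max_{i,i'}\,(K^k)_{ii'}.
$$
Let $\Phi_n(\xi)$ equal $\prod_{j=1}^nm_0(M^{-j}\xi)$ for
$|\xi|_\infty\leq\pi M^n$, and $0$ otherwise. Since $|m_0|\leq1$, Lemma
\ref{lem3} and \eqref{lam} give
\begin{equation}\label{decay}
 |\Phi_n(\xi)|\leq C_r(1+|\xi|_\infty)^{-(r+d+1)},\qquad\xi\in\R^d,
\end{equation}
with $C_r$ independent of $n$. As $\Phi_n\to\hat\phi$ pointwise, $\hat\phi$
obeys the same bound. Hence $\phi$ and the $\psi_l$ are of class $C^r$.

We have $\Phi_n(\xi)=m_0(\xi/M)\Phi_{n-1}(\xi/M)$. By \eqref{qmf} and
induction, $\sum_{k\in\Z^d}|\Phi_n(\xi+2\pi k)|^2=1$ almost everywhere, that is,
\begin{equation}\label{on}
 (2\pi)^{-d}\int_{\R^d}|\Phi_n(\xi)|^2e^{ik\cdot\xi}\,d\xi=\delta_{k0},
 \qquad k\in\Z^d.
\end{equation}
By \eqref{decay} we may let $n\to\infty$, and so the translates of $\phi$ are
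orthonormal. By Lemma \ref{lem4}(i) and \eqref{prod}, each of $\hat\phi$,
$\hat\psi_l$ is an exponential $e^{-ic\cdot\xi}$ times a real even or an
imaginary odd function. Thus the system is symmetric. The masks have degree
$O(L)=O(r)$, which gives the bound on the supports. Theorem \ref{thm1} is proved.

In the situation of Lemma \ref{lem4}(iii), $\phi$ is even, and the same
induction gives \eqref{on} with $\Phi_n$ in place of $|\Phi_n|^2$. In the limit
we get $\phi(k)=\delta_{k0}$. This is the first half of Theorem \ref{thm2}.

For the second half, consider a symmetric cardinal system. Its mask $m_0$ is
real and even. Suppose that $M=2$. For $k\in\Z^d$ and
$\nu\in\Lambda=\{0,\pi\}^d$, the function $t\mapsto m_0(tk+\nu)$ is even, and so
it is a real polynomial in $\cos t$. By \eqref{qmf} the squares of these $q$
polynomials add up to $1$, so each of them is constant. Hence $m_0=1$ on every
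line $\R k$. By continuity $m_0\equiv1$, which contradicts \eqref{qmf}.

Now let $(d,M)=(1,3)$ and $m_0=\sum h_ke^{-ik\xi}$. Evaluating
$\phi(x)=3\sum h_k\phi(3x-k)$ at the integers gives $3h_{3k}=\delta_{k0}$. Thus
$$
 3m_0(\xi)=1+e^{-i\xi}p(3\xi)+e^{i\xi}\,\overline{p(3\xi)}
$$
for a trigonometric polynomial $p$, and \eqref{qmf} gives $|p|\equiv1$ and
$p(0)=1$. So $p$ is a monomial and $3m_0(\xi)=1+2\cos n\xi$ for an integer
$n\neq0$. The product \eqref{prod} telescopes to
$\hat\phi(\xi)=\sin(n\xi/2)/(n\xi/2)$, and $\phi$ is not continuous. This
contradiction finishes the proof of Theorem \ref{thm2}.

\begin{remark}
The polynomials of Lemma \ref{lem5} are a deformation of the hypergeometric
polynomial $h$ of \cite{CDG}. In the limit $\tau\to\frac12$, with
$s=\sin^2(\theta/2)$,
$$
 e^{-i\theta/2}\ell(\theta)=\cos(\theta/2)\sum_{k=0}^{N-1}\binom{2k}{k}(s/4)^k,
$$
and the sum is a constant multiple of $s^{N-1}h(s^{-1/2})$ when the parameter
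$m$ of \cite{CDG} equals $N$.
\end{remark}

We turn to the proof of Lemma \ref{lem4}. Let $I\subset\T$ be the union of the
two disjoint arcs $\ds\theta\leq\pi-2\delta$ and $\ds{\theta-\pi}\leq\delta$.
Every $\theta\in I$ has a unique representation
\begin{equation}\label{etat}
 \theta=\pi\eta+t,\qquad\text{with }\ \eta=0,\ |t|\leq\pi-2\delta
 \quad\text{or}\quad\eta=1,\ |t|\leq\delta.
\end{equation}
For $\theta\in I^d$ we define $\eta\in\{0,1\}^d$ and $t\in\R^d$ coordinatewise.

We begin with a scalar statement. \emph{Given $\tau\in\R$ and $\epsilon>0$,
there are trigonometric polynomials $a=a_L$, $L\geq1$, with real coefficients
and of degree $O(L)$, such that}
\begin{equation}\label{scalar}
 |a|\leq1\ \text{ on }\T,\qquad
 |a(\theta)-e^{i\tau t}|\leq(\epsilon\ds\theta)^{2L}\ \text{ on }I.
\end{equation}
To see this, put $s=\sin^2(\theta/2)$ and fix $p$ with
$\cos^2\delta<p<\cos^2(\delta/2)$. Then $s<p$ on the first arc and $s>p$ on the
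second. With $\ell$ and $n$ as in Lemma \ref{lem5}, set
$$
 \chi(s)=\sum_{0\leq k\leq pN}\binom Nk s^k(1-s)^{N-k},\qquad
 a(\theta)=\chi(s)\ell(\theta)+(1-\chi(s))\ell(\theta-\pi).
$$
Since $0\leq\chi\leq1$, we have $|a|\leq1$. By Chernoff's bound for the
binomial distribution, $1-\chi(s)\leq H(s)^N$ for $s\leq p$ and
$\chi(s)\leq H(s)^N$ for $s\geq p$, where
$$
 H(s)=\Big(\frac sp\Big)^p\Big(\frac{1-s}{1-p}\Big)^{1-p}<1\qquad\text{for }s\neq p.
$$
Therefore, on $I$,
$$
 |a(\theta)-e^{i\tau t}|\leq(n+2)\beta(\theta)^N,\qquad
 \beta(\theta)=\max\{H(s),\sin^2(t/2)\}.
$$
The function $\beta$ is continuous and less than $1$ on the compact set $I$,
and $\beta(\theta)=O(\ds\theta)$ because $p>\frac12$. Hence there is an integer
$N_0$ with $(n+2)\beta^{N_0}\leq(\epsilon\ds\theta)^2$ on $I$. The choice
$N=N_0L$ gives \eqref{scalar}.

Next we pass to matrices. Let $E$ be a real Euclidean space with an orthogonal
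involution $J$. Let $F\subset E$ be a $J$-invariant subspace with
$\dim F\geq3$, such that both eigenspaces $F_\pm=\{v\in F:Jv=\pm v\}$ are
nonzero. By a \emph{loop} we mean a trigonometric polynomial $U:\T^d\to O(E)$
such that
$$
 U(-\theta)=JU(\theta)J,\qquad U(\theta)v=v\quad\text{for }v\in F^\perp.
$$
Call a map $\Omega:I^d\to O(E)$ \emph{attainable} if for every $\epsilon>0$
there are loops $U=U_L$, $L\geq1$, of degree $O(L)$, with
\begin{equation}\label{att}
 \|U(\theta)-\Omega(\theta)\|\leq(\epsilon\ds\theta)^L,\qquad\theta\in I^d.
\end{equation}
Degrees and errors add under multiplication, and the transpose of a loop is a
loop. So the attainable maps form a group.

For unit vectors $x\in F_+$ and $y\in F_-$, let $R_{x,y}(\alpha)$ be the
rotation of their plane that takes $x$ to $x\cos\alpha+y\sin\alpha$, extended
by the identity. Note that $JR_{x,y}(\alpha)J=R_{x,y}(-\alpha)$. We claim that
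\begin{equation}\label{rot}
 R_{x,y}(\tau t_j)\ \text{ and }\ R_{x,y}(\pi\eta_j)\ \text{ are attainable,}
 \qquad\tau\in\R,\quad1\leq j\leq d.
\end{equation}
As $R_{x,y}(\theta_j)$ is itself a loop and
$R_{x,y}(\pi\eta_j)=R_{x,y}(\theta_j)R_{x,y}(-t_j)$, only the first map needs
attention. Since $\ds{\theta_j}\leq\ds\theta$, we may take $d=1$.

Choose $a$ as in \eqref{scalar}, with $\tau/2$ in place of $\tau$. The function
$1-|a|^2$ is a nonnegative cosine polynomial. By the Fej\'er--Riesz theorem
\cite[Lemma 6.1.3]{D} it equals $|b|^2$, where $b$ is a trigonometric polynomial
of degree $O(L)$ with real coefficients. Identify $\C$ with $\R+\R\qi$ in the
quaternions, and put
$$
 u(\theta)=a(\theta)+b(\theta)\qj.
$$
Then $|u|=1$ and $u(-\theta)=\bar a(\theta)+\bar b(\theta)\qj=\qj u(\theta)\qj^{-1}$.
Moreover, on $I$,
\begin{equation}\label{quat}
 |u-e^{\qi\tau t/2}|^2=2-2\operatorname{Re}(ae^{-i\tau t/2})
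 \leq2(\epsilon\ds\theta)^{2L}.
\end{equation}
Let $\rho(u)$ be the rotation $v\mapsto uv\bar u$ of the span of
$\qi,\qj,\qk$. Its entries are quadratic in $u$, and
$\|\rho(u)-\rho(u')\|\leq2|u-u'|$. Also $\rho(\qj)=\operatorname{diag}(-1,1,-1)$,
and $\rho(e^{\qi\alpha/2})$ turns $\qj$ towards $\qk$ through the angle $\alpha$.

Because $\dim F\geq3$, there is a unit vector $z$ in $F_+$ or in $F_-$
orthogonal to $x$ and $y$. Identify $(\qi,\qj,\qk)$ with $(z,x,y)$ if
$z\in F_-$, and with $(z,y,-x)$ if $z\in F_+$. In both cases we have, on the
span of $x,y,z$,
$$
 J=\pm\rho(\qj),\qquad R_{x,y}(\alpha)=\rho(e^{\qi\alpha/2}).
$$
Thus $\rho(u(\theta))$, extended by the identity, is a loop. By \eqref{quat} it
differs from $R_{x,y}(\tau t)$ on $I$ by at most $(3\epsilon\ds\theta)^L$. This
proves \eqref{rot}.

Let $SO(F_+)$ act trivially on $F_+^\perp$. We shall also use the following
consequence of \eqref{rot}. \emph{If $d=1$ or $\dim F_+\geq3$, then}
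\begin{equation}\label{const}
 \theta\mapsto Q_\eta\ \text{ is attainable for any }Q_\eta\in SO(F_+),\
 \eta\in\{0,1\}^d,\ \text{ with }Q_0=1.
\end{equation}
For a nonempty set $S\subset\{1,\dots,d\}$ and $Q\in SO(F_+)$, let $Q^S$ be the
map equal to $Q$ where $\eta_j=1$ for all $j\in S$, and to $1$ elsewhere. Every
$Q$ is a product of an even number of reflections of $F_+$, and hence of an
even number of rotations $R_{x,y}(\pi)$ with one fixed $y$. So $Q^{\{j\}}$ is
attainable by \eqref{rot}, which settles the case $d=1$.

For $d\geq2$ we use commutators to form conjunctions, as in \cite{B}:
$[Q_1^S,Q_2^{S'}]=[Q_1,Q_2]^{S\cup S'}$. The group $SO(F_+)$ is generated by
commutators when $\dim F_+\geq3$, so every $Q^S$ is attainable. Now multiply
such maps, one for each $S$, in order of increasing $|S|$. The factor belonging
to $S$ can be chosen to give the required value at the $\eta$ with support $S$,
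and it does not alter the values already fixed. This proves \eqref{const}.

We can now write down the masks. For a finite set $D=-D$ in $\R^d$, let
$$
 E(D)=\{v:D\to\C\,:\ v(-\gamma)=\overline{v(\gamma)}\}.
$$
This is a real Euclidean space of dimension $|D|$, with inner product
$(v,w)=\sum v(\gamma)\overline{w(\gamma)}$. Let $J$ be complex conjugation, and
let $\Delta(\xi)$ be multiplication by $e^{i\gamma\cdot\xi}$. Then
$J\Delta(\xi)J=\Delta(-\xi)$. The operator $\Delta(\xi)$ is the product, over
the pairs $\pm\gamma\neq0$, of the rotations $R_{x,y}(\gamma\cdot\xi)$ with
$$
 x=(\mathbf1_\gamma+\mathbf1_{-\gamma})/\sqrt2,\qquad
 y=i(\mathbf1_\gamma-\mathbf1_{-\gamma})/\sqrt2,
$$
where $\mathbf 1_\gamma$ is the indicator of $\gamma$. In every case below $F$
contains all these vectors, so $\Delta(t/M)$ is attainable by \eqref{rot}.

Consider first cases (a) and (b). Take
$$
 D=\Big\{-\frac{M-1}2,-\frac{M-3}2,\dots,\frac{M-1}2\Big\}^d,\qquad E=E(D).
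$$
Let $F=E$ if $M=2$ or $(d,M)=(1,3)$, and let $F=\mathbf1_0^\perp$ otherwise. In
each instance $\dim F\geq3$ and $F_\pm\neq0$. Let $v_0$ be the constant function
$q^{-1/2}$, and complete it to an orthonormal basis $v_0,\dots,v_{q-1}$ of
eigenvectors of $J$. Put $\ev(\xi)=\Delta(\xi)v_0$. For each $\xi$, the vectors
$\ev(\xi+\nu)$, $\nu\in\Lambda$, form an orthonormal basis of $E$.

In case (b) let all $Q_\eta=1$. In case (a), $\ev$ is a function on $\T^d$. We
set $Q_0=1$ and choose $Q_\eta\in SO(F_+)$ for $\eta\neq0$ so that
\begin{equation}\label{kill}
 (Q_\eta v_0,\ev(\zeta))=0\qquad
 \text{if $M\zeta=\pi\eta$ in $\T^d$ and $\zeta_j=\pi$ for some $j$.}
\end{equation}
This is done as follows. The $q$ solutions $\zeta$ of $M\zeta=\pi\eta$ give an
orthonormal basis $\ev(\zeta)$. Exactly $(M-1)^kM^{d-k}$ of them have no
coordinate equal to $\pi$, where $k=\sum\eta_j$, and these fall into pairs
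$\pm\zeta$ of distinct points. If $(d,M)=(1,3)$ there is one such pair, and we
put $w=(\ev(\zeta)+\ev(-\zeta))/\sqrt2$. Otherwise there are at least two pairs
$\pm\zeta$, $\pm\zeta'$, and we put
$$
 w=\frac{1+\sqrt3}4\big(\ev(\zeta)+\ev(-\zeta)\big)
  +\frac{1-\sqrt3}4\big(\ev(\zeta')+\ev(-\zeta')\big),
$$
which has $w(0)=q^{-1/2}=v_0(0)$. In both situations $w$ is a unit vector,
$Jw=w$ and $w-v_0\in F_+$. Since $\dim F_+\geq2$, some $Q_\eta\in SO(F_+)$ takes
$v_0$ to $w$, and \eqref{kill} holds. If $d\geq2$ then $\dim F_+=(q-1)/2\geq4$,
so \eqref{const} applies for every $d$.

In both cases, then, $\Omega(\theta)=\Delta(t/M)Q_\eta$ is attainable. Take $U$
as in \eqref{att} and define the real functions
$$
 \mu_l(\xi)=\big(U(M\xi)v_l,\ev(\xi)\big),\qquad0\leq l<q.
$$
Since $U(0)=1$ we have $\mu_0(0)=1$, and Parseval's identity gives
$\sum_\nu\mu_l(\xi+\nu)\mu_{l'}(\xi+\nu)=\delta_{ll'}$. If $Jv_l=\pm v_l$, then
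$\mu_l(-\xi)=\pm\mu_l(\xi)$. Let $m_l$ be $\mu_l$ or $i\mu_l$, according as
$\mu_l$ is even or odd. In case (b) multiply $m_l$ also by
$e^{-i(\xi_1+\dots+\xi_d)/2}$, which makes its frequencies integers. These masks
have degree $O(L)$ and satisfy \eqref{qmf} and (i).

Let $\ds\xi>\pi/M$ and $\xi\notin Y$. By \eqref{Y}, for each $j$ either
$\ds{M\xi_j}<\pi-2\delta$, or else $M$ is odd and $\ds{\xi_j-\pi}\leq\delta/M$.
Hence $\theta=M\xi$ lies in $I^d$, and $\xi=t/M+\zeta$, where $M\zeta=\pi\eta$
and $\zeta_j=\pi$ whenever $\eta_j=1$ (modulo $2\pi$). We have
$$
 \big(\Omega(\theta)v_0,\ev(\xi)\big)=\big(Q_\eta v_0,\ev(\zeta)\big).
$$
If $\eta\neq0$, this vanishes by \eqref{kill}. If $\eta=0$, then
$\zeta\in\frac{2\pi}M\Z^d$, and $\zeta\notin2\pi\Z^d$ because $\ds\xi>\pi/M$, so
it vanishes again. Property (ii) now follows from \eqref{att}.

In the situation of (iii), $U$ fixes $\mathbf1_0$ and
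$\sum_\nu\ev(\xi+\nu)=\sqrt q\,\mathbf1_0$. Therefore
$\sum_\nu m_0(\xi+\nu)=\sqrt q\,(v_0,\mathbf1_0)=1$, as required.

Finally consider case (c). There is no symmetric set of integer residues modulo
an even $M$, and we compensate with a rotation through $\theta/2$. Take
$$
 D=\{\gamma\in\Z:|\gamma|<M/2\},\qquad F=E(D),\qquad E=\R f\oplus F,
$$
where $f$ is an additional unit vector, orthogonal to $F$ and fixed by $J$ and
$\Delta(\xi)$. Then $\dim F=M-1\geq3$. Let $x\in F_+$ be the positive constant
function of norm one, and let $y\in F_-$ be any unit vector. Put
$$
 v_0=\frac{f+\sqrt{M-1}\,x}{\sqrt M},\qquad\ev(\xi)=\Delta(\xi)v_0,\qquad
 \ev_k(\xi)=T^k\ev(\xi+2\pi k/M),
$$
where $T$ is $1$ on $\R f$ and $-1$ on $F$. We have
$\sum_{\gamma\in D}e^{2\pi ik\gamma/M}=-(-1)^k$ for $0<k<M$, and
$\sum_{k=0}^{M-1}(-1)^ke^{2\pi ik\gamma/M}=0$ for $\gamma\in D$. Consequently
\begin{equation}\label{ek}
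 \ev_0(\xi),\dots,\ev_{M-1}(\xi)\ \text{ is an orthonormal basis of }E,\qquad
 \sum_{k=0}^{M-1}\ev_k(\xi)=\sqrt M\,f.
\end{equation}

By \eqref{rot} the map $\Omega(\theta)=\Delta(t/M)R_{x,y}(-t/2)$ is attainable.
Take $U$ as in \eqref{att}, and for $\theta\in\R$ set
$V(\theta)=U(\theta)R_{x,y}(\theta/2)$. The orthogonal map $V(\theta)$ fixes
$f$ and commutes with $T$. Also $V(-\theta)=JV(\theta)J$, and
\begin{equation}\label{V}
 \|V(t)-\Delta(t/M)\|\leq(\epsilon|t|)^L,\qquad|t|\leq\pi-2\delta.
\end{equation}
Complete $v_0$ to an orthonormal basis $v_0,\dots,v_{M-1}$ of eigenvectors of
$J$ in such a way that $v_0,v_1,v_2$ have the same span as $f,x,y$. On this span
$R_{x,y}(\pi)=T$, and on its orthogonal complement $R_{x,y}(\pi)=-T$. Hence
$V(\theta+2\pi)v_l=\pm TV(\theta)v_l$, with the plus sign exactly for $l\leq2$.

Let $c_l=0$ for $l\leq2$ and $c_l=M/2$ for $l\geq3$. Let $\iota_l=1$ if
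$Jv_l=v_l$ and $\iota_l=i$ otherwise. Define
$$
 m_l(\xi)=\iota_l\,e^{-ic_l\xi}\,\big(V(M\xi)v_l,\ev(\xi)\big).
$$
As $M$ is even, these are trigonometric polynomials of degree $O(L)$, and they
satisfy (i) as before. By the choice of $c_l$,
\begin{equation}\label{shift}
 m_l(\xi+2\pi k/M)=\iota_l\,e^{-ic_l\xi}\,\big(V(M\xi)v_l,\ev_k(\xi)\big).
\end{equation}
Together with \eqref{ek} and $V(0)=1$, this gives \eqref{qmf}. It also gives
(iii), since
$$
 \sum_{k=0}^{M-1}m_0(\xi+2\pi k/M)=\sqrt M\,(v_0,f)=1.
$$
If $\ds\xi>\pi/M$ and $\xi\notin Y$, then modulo $2\pi$ we can write
$\xi=(t+2\pi k)/M$ with $|t|=\ds{M\xi}\leq\pi-2\delta$ and $0<k<M$. By
\eqref{shift}, $m_0(\xi)=(V(t)v_0,\ev_k(t/M))$. The vector
$\Delta(t/M)v_0=\ev_0(t/M)$ is orthogonal to $\ev_k(t/M)$, so \eqref{V} yields
(ii). Lemma \ref{lem4} is proved, and with it Theorems \ref{thm1}
and \ref{thm2}.

\begin{thebibliography}{CDG}

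\bibitem[B]{B} D.~A.~Barrington, \emph{Bounded-width polynomial-size branching
programs recognize exactly those languages in $NC^1$}, J. Comput. System Sci.
\textbf{38} (1989), 150--164.

\bibitem[BW]{BW} E.~Belogay and Y.~Wang, \emph{Compactly supported orthogonal
symmetric scaling functions}, Appl. Comput. Harmon. Anal. \textbf{7} (1999),
137--150.

\bibitem[BDS]{BDS} N.~Bi, X.~Dai and Q.~Sun, \emph{Construction of compactly
supported $M$-band wavelets}, Appl. Comput. Harmon. Anal. \textbf{6} (1999),
113--131.

\bibitem[CL]{CL} C.~K.~Chui and J.-A.~Lian, \emph{Construction of compactly
supported symmetric and antisymmetric orthonormal wavelets with scale $=3$},
Appl. Comput. Harmon. Anal. \textbf{2} (1995), 21--51.

\bibitem[CC]{CC} A.~Cohen and J.-P.~Conze, \emph{R\'egularit\'e des bases
d'ondelettes et mesures ergodiques}, Rev. Mat. Iberoamericana \textbf{8}
(1992), 351--365.

\bibitem[CDG]{CDG} O.~Costin, P.~Deift and D.~Gioev, \emph{On the proof of
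universality for orthogonal and symplectic ensembles in random matrix theory},
J. Stat. Phys. \textbf{129} (2007), 937--948.

\bibitem[D]{D} I.~Daubechies, \emph{Ten Lectures on Wavelets}, SIAM,
Philadelphia, 1992.

\bibitem[DL]{DL} I.~Daubechies and J.~C.~Lagarias, \emph{Two-scale difference
equations I. Existence and global regularity of solutions}, SIAM J. Math. Anal.
\textbf{22} (1991), 1388--1410.

\bibitem[H1]{H1} B.~Han, \emph{Symmetric orthonormal scaling functions and
wavelets with dilation factor $4$}, Adv. Comput. Math. \textbf{8} (1998),
221--247.

\bibitem[H2]{H2} B.~Han, \emph{Matrix extension with symmetry and applications
to symmetric orthonormal complex $M$-wavelets}, J. Fourier Anal. Appl.
\textbf{15} (2009), 684--705.

\bibitem[H3]{H3} B.~Han, \emph{Symmetric orthogonal filters and wavelets with
linear-phase moments}, J. Comput. Appl. Math. \textbf{236} (2011), 482--503.

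\bibitem[JS]{JS} H.~Ji and Z.~Shen, \emph{Compactly supported (bi)orthogonal
wavelets generated by interpolatory refinable functions}, Adv. Comput. Math.
\textbf{11} (1999), 81--104.

\bibitem[KV]{KV} J.~Kova\v{c}evi\'c and M.~Vetterli, \emph{Nonseparable
multidimensional perfect reconstruction filter banks and wavelet bases for
$\R^n$}, IEEE Trans. Inform. Theory \textbf{38} (1992), 533--555.

\bibitem[L1]{L1} W.~Lawton, \emph{Applications of complex valued wavelet
transforms to subband decomposition}, IEEE Trans. Signal Process. \textbf{41}
(1993), 3566--3568.

\bibitem[L2]{L2} W.~Lawton, \emph{Hermite interpolation in loop groups and
conjugate quadrature filter approximation}, Acta Appl. Math. \textbf{84}
(2004), 315--349.

\bibitem[LYC]{LYC} G.~H.~Low, T.~J.~Yoder and I.~L.~Chuang, \emph{Methodology of
resonant equiangular composite quantum gates}, Phys. Rev. X \textbf{6} (2016),
041067.

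\bibitem[P]{P} A.~Petukhov, \emph{Construction of symmetric orthogonal bases of
wavelets and tight wavelet frames with integer dilation factor}, Appl. Comput.
Harmon. Anal. \textbf{17} (2004), 198--210.

\bibitem[PS]{PS} A.~Pressley and G.~Segal, \emph{Loop Groups}, Oxford
University Press, 1986.

\bibitem[SS]{SS} X.~Shi and Q.~Sun, \emph{A class of $M$-dilation scaling
functions with regularity growing proportionally to filter support width},
Proc. Amer. Math. Soc. \textbf{126} (1998), 3501--3506.

\bibitem[SZ]{SZ} D.~Stanhill and Y.~Y.~Zeevi, \emph{Two-dimensional orthogonal
filter banks and wavelets with linear phase}, IEEE Trans. Signal Process.
\textbf{46} (1998), 183--190.

\bibitem[S]{S} G.~Strang, \emph{Trigonometric polynomials and difference methods
of maximum accuracy}, J. Math. and Phys. \textbf{41} (1962), 147--154.

\bibitem[W]{W} P.~Wojtaszczyk, \emph{A Mathematical Introduction to Wavelets},
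Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
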